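\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Thickness corrections to the Nambu wall\\ beyond second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We construct the effective action of a curved domain wall in Minkowski space to all orders in the wall thickness, for any double-well potential and in any dimension. We give it explicitly through sixth order, with closed-form coefficients for the $\phi^4$ wall, and we sum the terms quartic in the extrinsic curvature to all orders in derivatives. For every potential there is a nonzero fourth order term proportional to the square of the Ricci scalar, whose coefficient obeys a sharp bound, and no action with finitely many curvature terms describes the wall. As an application we obtain the sixth order term of the thin-wall bounce action in closed form.
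\end{abstract}
\newpage

Domain walls formed at a cosmological phase transition [1] are typically very thin compared with their radius of curvature. One would therefore like to replace the field equation by an action for a hypersurface, expanded in the ratio $\eps$ of these two lengths. The leading term is the Nambu action. The corrections determine how the motion depends on the underlying field theory.

The second order correction was studied by Gregory, Haws and Garfinkle [2] and by Silveira and Maia [3]. Larsen [4] expanded the action and the field equation consistently and found a single term, proportional to the Ricci scalar $R$ of the wall. Carter and Gregory [5] added a term quadratic in the mean curvature, which a shift of the wall removes. Burnier and Zuleta [6] recovered the $R$ term by integrating out the massive modes of the kink. The field equation itself can be iterated further [7,8], and true solutions have been constructed from such expansions [9], but these works do not give the higher order action. More recently Blanco-Pillado, Garc\'{\i}a Mart\'{\i}n-Caro, Jim\'enez-Aguilar and Queiruga [10] held the profile of the wall fixed and obtained a finite sum of Galileon terms, with no correction at all for the $\phi^4$ wall in $2+1$ dimensions. They also found that a bound mode of the kink couples to $R$. For the Euclidean spherical bubble in a quartic potential, the action is known analytically through fourth order and numerically beyond [11,12].

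The purpose of this paper is to go beyond second order for a wall of arbitrary shape. We first construct an action which is equivalent to the field equation at every order. We then evaluate it through sixth order, eq.~(\ref{main}), and sum its quartic part, eq.~(\ref{quartic}). It will follow that the Galileon action of Ref.~10 is always corrected at fourth order, and that the expansion never terminates. Finally we evaluate all coefficients for the $\phi^4$ wall, eq.~(\ref{table}), and compare with the bubble. The theory is classical throughout. As in Refs.~2--8, the expansions are formal series in $\eps$, and we make no claim about their convergence.

We consider a real scalar field in $D=d+1$ dimensions, with $d\geq2$ and signature $(-,+,\dots,+)$:
\begin{equation}
{\cal S}=\int\Big[-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)\Big]d^Dz .
\label{S}
\end{equation}
The potential is smooth, vanishes at two minima where $V''>0$, and is positive between them. No symmetry is assumed. The kink $\phi_0(y)$ solves $\phi_0'=\sqrt{2V(\phi_0)}$, and we take its thickness as the unit of length. Define
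\begin{equation}
\mu=\int\phi_0'^2dy,\qquad w=\frac{\phi_0'^2}{\mu},\qquad
\av{g}=\int g\,w\,dy,\qquad m_n=\av{y^n},
\end{equation}
and choose the origin of $y$ so that $m_1=0$. The weight $w$ is asymptotic to a decaying exponential at each end, and $w'/w$ is bounded together with all its derivatives.

Let $x^\mu(\sigma^A)$ be a timelike hypersurface $\Sigma$, with unit normal $n^\mu$, induced metric $G_{AB}$ and extrinsic curvature $K_{AB}=n_{,A}\cdot x_{,B}$. In the coordinates $z^\mu=x^\mu+\xi n^\mu$ the metric is $d\xi^2+g_{AB}d\sigma^Ad\sigma^B$ with $g=G(1+\xi K)^2$. The volume element is $\sqrt{-G}\,J(\xi)$, where
\begin{equation}
J(\xi)=\det(1+\xi K)=\sum_{n=0}^de_n\xi^n,\qquad e_1=K^A{}_A,\qquad e_2=\frac R2 ,
\end{equation}
and $e_n=0$ for $n>d$. Our $R=e_1^2-K_{AB}K^{AB}$ has the opposite sign to that of Ref.~4. Each factor of $K_{AB}$ or $\nabla_A$ counts as one power of $\eps$. Transverse integrals are taken term by term over the whole line, since the coordinates fail only where $w$ is exponentially small in $1/\eps$.

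Instead of expanding $\phi$ at fixed $\xi$, we describe the field by its level surfaces:
\begin{equation}
\phi\big(\sigma,X(\sigma,y)\big)=\phi_0(y),\qquad X=y+u(\sigma,y),\qquad p=\partial_yu .
\label{level}
\end{equation}
This is a hodograph transformation, a device familiar from free boundary problems and from vacuum decay [13]. We have $\partial_\xi\phi=\phi_0'/(1+p)$, $\partial_A\phi=-\phi_0'u_{,A}/(1+p)$, $V=\frac12\phi_0'^2$ and $d\xi=(1+p)dy$. The action (\ref{S}) therefore becomes, without approximation,
\begin{equation}
{\cal S}=-\mu\int\sqrt{-G}\,\av{{\cal L}}\,d^d\sigma,\qquad
{\cal L}=J(X)\Big[1+\frac{p^2+g^{AB}(X)u_{,A}u_{,B}}{2(1+p)}\Big].
\label{hod}
\end{equation}
The potential now enters only through $w$. The field equation is ${\cal E}=0$, where
\begin{equation}
{\cal E}=-\frac1w\partial_y\Big(w\frac{\partial{\cal L}}{\partial p}\Big)
-\nabla_A\frac{\partial{\cal L}}{\partial u_{,A}}+\frac{\partial{\cal L}}{\partial X}.
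\end{equation}
We define the wall to be the mean of the level surfaces, that is, we impose $\av u=0$. (A similar condition is used in Ref.~8.) For given $\Sigma$ we make (\ref{hod}) stationary under this constraint:
\begin{equation}
{\cal E}=\Lambda(\sigma),\qquad\av u=0,
\label{con}
\end{equation}
with a Lagrange multiplier $\Lambda$. The value of (\ref{hod}) at the solution is the effective action ${\cal S}_{\rm eff}[\Sigma]$.

Let us show that (\ref{con}) can be solved to all orders. Let ${\cal P}$ be the space of smooth functions of $y$ which, like all their derivatives, grow at most polynomially. Put
\begin{equation}
H=-\frac1w\partial_y\,w\,\partial_y,\qquad L=-\partial_y^2+V''(\phi_0),\qquad L(\phi_0'g)=\phi_0'Hg .
\end{equation}
If $g\in{\cal P}$ and $\av g=0$, then $H^{-1}g$ is uniquely defined in ${\cal P}$ by
\begin{equation}
(H^{-1}g)'=\frac1{w(y)}\int_y^\infty g\,w\,dy'=-\frac1{w(y)}\int_{-\infty}^yg\,w\,dy',
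\qquad\av{H^{-1}g}=0 .
\label{inv}
\end{equation}
Now ${\cal E}=Hu+N[u]$, where $N[u]$ consists of $J'(y)$, of terms linear in $u$ with at least one factor of $K$ or $\nabla$, and of terms nonlinear in $u$. Its part $N_n$ of order $\eps^n$ thus involves only $u_1,\dots,u_{n-1}$, and (\ref{con}) is the recursion
\begin{equation}
\Lambda_n=\av{N_n},\qquad u_n=-H^{-1}\big(N_n-\av{N_n}\big).
\label{rec}
\end{equation}
By induction, $u_n$ is unique and is a polynomial in $K$ and its covariant derivatives with coefficients in ${\cal P}$. Each order of ${\cal S}_{\rm eff}$ is therefore local, with coefficients given by convergent integrals. Since $N_1=e_1$ does not depend on $y$, we have $u_1=0$. If $w$ is even, (\ref{hod}) is invariant under $(y,u,K)\to(-y,-u,-K)$. Derivatives are contracted in pairs, so only even orders then occur in ${\cal S}_{\rm eff}$.

Next we show that ${\cal S}_{\rm eff}$ is equivalent to the field equation. Displace $\Sigma$ by $\nu(\sigma)n^\mu$. By (\ref{con}) the resulting change of $u$ does not contribute to $\delta{\cal S}_{\rm eff}$, so we may hold $u$ fixed. The point $x+Xn$ then moves by $\nu n-X\nabla^A\nu\,x_{,A}$. The field changes as it would if $\Sigma$ were fixed and $u$ were changed by
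\[
\delta u=\nu+X\,u_{,A}\big[(1+XK)^{-1}\big]^{AB}\nabla_B\nu .
\]
Writing $\av{\delta u}=\nu+B^A\nabla_A\nu$, where $B^A=O(\eps^3)$, we find
\begin{equation}
\delta{\cal S}_{\rm eff}=-\mu\int\sqrt{-G}\,\nu\,\big[\Lambda-\nabla_A(B^A\Lambda)\big]d^d\sigma .
\end{equation}
The operator acting on $\Lambda$ is $1+O(\eps^4)$ and is invertible as a series. Hence $\Sigma$ is a stationary point of ${\cal S}_{\rm eff}$ if and only if $\Lambda=0$, that is, if and only if the field (\ref{level}) solves the field equation.

No wall solution is lost in this way. Let $\phi_0(\xi)+\phi_1+\phi_2+\dots$ be a series solution around some hypersurface, with corrections bounded in $\xi$. Then $L\phi_n$ is given by lower order terms. By induction these lie in $\phi_0'{\cal P}$, and by (\ref{inv}) so does $\phi_n$. All derivatives of $\phi_0$ lie in $\phi_0'{\cal P}$ as well, so (\ref{level}) can be solved order by order for $u\in{\cal P}$. A displacement $\nu$ of the hypersurface changes $\av u$ by $-\nu$ plus higher orders, so we can arrange that $\av u=0$. By uniqueness, $u$ is then the series (\ref{rec}).

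We now evaluate ${\cal S}_{\rm eff}$. Introduce
\begin{equation}
f_n(y)=\frac1{w(y)}\int_y^\infty(y'^n-m_n)\,w(y')\,dy',\qquad U=H^{-1}y,\qquad U'=f_1 .
\end{equation}
A partial integration and $\av u=0$ give $\av{y^nu}=\av{f_np}$. Hence
\[
\av{J'(y)u}=\av{\Phi p},\qquad\Phi=2e_2f_1+3e_3f_2+4e_4f_3+\dots
\]
Using $u=O(\eps^2)$ and writing $J=J(y)$, we expand (\ref{hod}) and complete the square:
\begin{align}
\av{\cal L}={}&\av J-\frac12\av{\Phi^2/J}+\frac12\av{J(p+\Phi/J)^2}\nonumber\\
&+e_2\av{u^2}+\frac12\av{(\nabla u)^2}-\frac12\av{p^3}+O(\eps^7).
\label{square}
\end{align}
Through order $\eps^3$, eq.~(\ref{con}) reads $-w^{-1}(wJp)'+J'=\Lambda$. Thus $p=-\Phi/J+O(\eps^4)$, and the completed square is $O(\eps^8)$. In the second line of (\ref{square}) we need only $u=-2e_2U+O(\eps^3)$. Inserting $1/J=1-e_1y+(e_1^2-e_2)y^2+\dots$ we obtain the main result:
\begin{align}
{\cal S}_{\rm eff}={}&-\mu\int\sqrt{-G}\,\Big[\sum_{n=0}^dm_ne_n+{\cal L}_4+{\cal L}_5+{\cal L}_6+O(\eps^7)\Big]d^d\sigma,\label{main}\\
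{\cal L}_4={}&-2\alpha\,e_2^2=-\frac\alpha2R^2,\nonumber\\
{\cal L}_5={}&-6\av{f_1f_2}\,e_2e_3+2\av{yf_1^2}\,e_1e_2^2,\nonumber\\
{\cal L}_6={}&2\beta(\nabla e_2)^2+(4\beta+2\gamma_4+4\gamma_5)e_2^3-\frac92\gamma_1e_3^2-8\gamma_2e_2e_4\nonumber\\
&+6\gamma_3e_1e_2e_3-2\gamma_4e_1^2e_2^2,\nonumber
\end{align}
where
\begin{gather}
\alpha=\av{f_1^2},\qquad\beta=\av{U^2},\qquad\gamma_1=\av{f_2^2},\qquad\gamma_2=\av{f_1f_3},\nonumber\\
\gamma_3=\av{yf_1f_2},\qquad\gamma_4=\av{y^2f_1^2},\qquad\gamma_5=\av{f_1^3}.
\end{gather}
No equation of motion for $\Sigma$ has been used. The terms $1+\frac12m_2R$ are the action of Ref.~4, provided that the factor $\frac12$ in eq.~(11) of that paper is retained. The sum $\sum m_ne_n$ is the Galileon action of Ref.~10. It corresponds to $u=0$, which does not solve (\ref{con}) when $R\neq0$.

The coefficient of $R^2$ can never vanish. A partial integration gives $\av{f_1}=m_2$, and $f_1$ is not constant because it grows linearly at infinity. Therefore
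\begin{equation}
\alpha>m_2^2
\label{bound}
\end{equation}
for every potential. (In probability theory $f_1$ is the Stein kernel of $w$, and its variance measures the departure of $w$ from a Gaussian [14].) The bound is sharp. To see this, take $w\propto e^{-\omega}$ with $\omega$ smooth, even and convex, equal to $y^2/2$ for $|y|\leq M$ and linear for $|y|\geq M+1$. The corresponding potential is smooth, being exactly quadratic near its minima. Since $\omega'\geq1$ for $y\geq1$, we have $w\leq Ce^{-|y|}$ and $f_1\leq C(1+|y|)$ uniformly in $M\geq1$. As $M\to\infty$, dominated convergence gives $f_1\to1$ and $\alpha/m_2^2\to1$.

To obtain the equation of motion we use $\delta K^A{}_B=-\nabla^A\nabla_B\nu-(K^2)^A{}_B\nu$ and Reilly's formula [15]
\begin{equation}
\delta\int\sqrt{-G}\,e_n\,d^d\sigma=(n+1)\int\sqrt{-G}\,e_{n+1}\,\nu\,d^d\sigma .
\label{reilly}
\end{equation}
In particular $\delta e_2=(K^{AB}-e_1G^{AB})\nabla_A\nabla_B\nu-(e_1e_2-3e_3)\nu$, and the tensor in brackets is divergence free. For even $w$ we have $e_1=O(\eps^3)$ on solutions, and we find
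\begin{equation}
e_1+3m_2e_3+5m_4e_5=\alpha\big(2K^{AB}\nabla_A\nabla_BR+6Re_3\big)+O(\eps^7).
\label{eom}
\end{equation}
In $2+1$ dimensions this is $e_1=2\alpha K^{AB}\nabla_A\nabla_BR$, so the Nambu equation is corrected there too. For example, a circular wall at its maximal radius $\rho$ has inward acceleration $\rho^{-1}(1+16\alpha\rho^{-4}+\dots)$. For the $\phi^4$ wall with $\rho\approx70$ studied in Ref.~10, this is a relative effect of about $10^{-7}$, far below the deviations of order $10^{-4}$ quoted there.

The terms quartic in $K$ can be summed to all orders in derivatives. Counting only powers of $K$, we have $u=O(K^2)$, and the part of $\av{\cal L}$ which depends on $u$ is $R\av{yu}+\frac12\av{u(H-\Box)u}+O(K^5)$, up to a divergence. Here $\Box=\nabla^A\nabla_A$. Eliminating $u$ gives
\begin{equation}
{\cal S}_{\rm eff}=-\mu\int\sqrt{-G}\,\Big[\sum_{n=0}^dm_ne_n-\frac12R\,F(\Box)R+O(K^5)\Big]d^d\sigma,
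\label{quartic}
\end{equation}
where
\begin{equation}
F(z)=\av{y\,(H-z)^{-1}y}=\alpha+\beta z+\dots
\end{equation}
The operator $H$ is unitarily equivalent to $L$. It is nonnegative, with a gap above its constant zero mode, to which $y$ is orthogonal. Hence $F$ is analytic at $z=0$, and all its Taylor coefficients $\av{yH^{-n-1}y}$ are strictly positive.

To see that these terms cannot be removed by redefining the wall position, we compute the tree amplitude for four small ripples. Write $\Sigma$ as the graph of a function $h$, so that $\sqrt\mu\,h$ is canonically normalized. Let $z_1,z_2,z_3$ be the Mandelstam variables, with $z_1+z_2+z_3=0$. By (\ref{reilly}) the term $e_n$ starts at order $h^{n+2}$, so there is no cubic vertex and there are three quartic ones. The Nambu term gives $\frac18\mu(\partial h\cdot\partial h)^2$. The $e_2$ term gives $\frac14\mu m_2\,h\,{\rm tr}(\partial\partial h)^3$ on shell. In the last term of (\ref{quartic}), two plane waves in channel $i$ produce $R=-\frac12z_i^2$. Using $3z_1z_2z_3=\sum z_i^3$ we get
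\begin{equation}
{\cal M}=\frac1{4\mu}\sum_{i=1}^3\big[z_i^2+m_2z_i^3+z_i^4F(z_i)\big].
\label{amp}
\end{equation}
The signs are those expected from dispersion relations [16].

This can be checked directly against the Feynman rules of (\ref{S}) around the plane wall. Two zero modes couple to the other modes through $V'''\phi_0'^2=-L\phi_0''$. The contact vertex is $-\mu^{-2}\int V''''\phi_0'^4=-3\mu^{-2}\int\phi_0''L\phi_0''$. Adding the three exchange diagrams gives
\[
{\cal M}=\frac1{\mu^2}\sum_iz_i^2\int\phi_0''\,(L-z_i)^{-1}\phi_0''\,dy .
\]
Since $\phi_0''=-\frac12\phi_0'Hy$, $\av{yHy}=1$ and $H^2(H-z)^{-1}=H+z+z^2(H-z)^{-1}$, this equals (\ref{amp}).

It follows that the expansion never terminates. An action with finitely many terms, each polynomial in $K$ and its derivatives, has a rational tree amplitude. At $z_3=0$, $z_1=-z_2=z$, which is allowed in every dimension $d\geq2$, we have $4\mu{\cal M}=2z^2+z^4[F(z)+F(-z)]$. The singularities of $F$ lie on the positive axis, so this is rational only if the spectral measure of $y$ has finite support. In that case $\Pi(H)y=0$ for some polynomial $\Pi$ with $\Pi(0)\neq0$. This is impossible, because $y$ is unbounded while $Hy=-w'/w$ and all higher powers $H^ky$ are bounded. Thus no finite action of this kind reproduces the dynamics of the wall, for any potential.

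We turn to the potential $V=\lambda(\phi^2-v^2)^2$ of Ref.~4, with unit of length $1/(\sqrt{2\lambda}\,v)$. Put $t=\tanh y$ and $q=1-t^2$. Then $w=\frac34q^2$, ${\cal L}_5=0$, and
\begin{equation}
m_2=\frac{\pi^2}{12}-\frac12,\qquad m_4=\frac{7\pi^4}{240}-\frac{\pi^2}4,\qquad m_6=\frac{31\pi^6}{1344}-\frac{7\pi^4}{32}.
\end{equation}
With $\zeta_n=\zeta(n)$, we shall show that
\begin{align}
\alpha&=\tfrac18\zeta_3-\tfrac1{48}\zeta_2-\tfrac1{96}&&\approx0.105571,\nonumber\\
\beta&=\tfrac3{128}\zeta_4+\tfrac1{384}\zeta_3+\tfrac{11}{2304}\zeta_2-\tfrac7{4608}&&\approx0.034832,\nonumber\\
\gamma_1&=\tfrac14\zeta_2\zeta_3-\tfrac14\zeta_5-\tfrac1{12}\zeta_4-\tfrac1{48}\zeta_2-\tfrac5{96}&&\approx0.058548,\nonumber\\
\gamma_2&=\tfrac3{16}\zeta_2\zeta_3+\tfrac38\zeta_5-\tfrac7{64}\zeta_4-\tfrac3{16}\zeta_3-\tfrac{11}{64}\zeta_2&&\approx0.133105,\label{table}\\
\gamma_3&=\tfrac18\zeta_2\zeta_3+\tfrac1{16}\zeta_5-\tfrac{31}{192}\zeta_4-\tfrac5{96}\zeta_2+\tfrac1{384}&&\approx0.054151,\nonumber\\
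\gamma_4&=\tfrac1{16}\zeta_2\zeta_3+\tfrac1{16}\zeta_5-\tfrac{21}{64}\zeta_4+\tfrac5{64}\zeta_3+\tfrac{29}{384}\zeta_2-\tfrac1{768}&&\approx0.050088,\nonumber\\
\gamma_5&=\tfrac7{256}\zeta_4+\tfrac{239}{2304}\zeta_3-\tfrac{113}{1536}\zeta_2+\tfrac{55}{27648}&&\approx0.035263.\nonumber
\end{align}
The two terms of ${\cal L}_6$ containing $e_1$ are removed by a displacement $\nu=O(\eps^5)$, whose other effects are $O(\eps^8)$. In $3+1$ dimensions the action is then
\begin{align}
{\cal S}_{\rm eff}=-\mu\int\sqrt{-G}\,\Big[&1+\frac{\pi^2-6}{24}R-\frac\alpha2R^2+\frac\beta2(\nabla R)^2\nonumber\\
&+\frac{2\beta+\gamma_4+2\gamma_5}4R^3-\frac92\gamma_1(\det K^A{}_B)^2+O(\eps^8)\Big]d^3\sigma .
\end{align}

The first four coefficients follow from the spectrum of $L=-\partial_y^2+4-6q$. Apart from the zero mode, it has the bound state $\sqrt{3/2}\,t\sqrt q$ with eigenvalue $3$. Its continuum states are $E_k/\sqrt{(k^2+1)(k^2+4)}$, with $E_k=e^{iky}(3t^2-1-k^2-3ikt)$, eigenvalue $k^2+4$ and measure $dk/2\pi$. Let $\chi(k)=1/\sinh(\pi k/2)$. From $\int e^{iky}q\,dy=\pi k\chi(k)$ one finds
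\[
\int e^{i\kappa y}E_k\,q\,dy=\frac\pi2\,\kappa\,(k^2-\kappa^2)\,\chi(k+\kappa).
\]
The overlaps of $yq$, $y^2q$ and $y^3q$ with $E_k$ are therefore $-\frac{i\pi}2k^2\chi$, $-\pi k^2\chi'$ and $\frac{3i\pi}2(k^2\chi''-2\chi)$. Their overlaps with $t\sqrt q$ are $\pi/6$, $0$ and $\pi(\pi^2-8)/8$. (Equivalent overlaps for $yq$ appear as cubic kink couplings in Ref.~17.) Hence
\begin{equation}
F(z)=\frac{\pi^2}{32(3-z)}+\frac{3\pi}{16}\int_0^\infty\frac{k^4\chi^2\,dk}{(k^2+1)(k^2+4)(k^2+4-z)} .
\end{equation}
Differentiating Binet's integral for the digamma function $\psi$ [18] and integrating by parts gives
\[
T(a)\equiv\pi\int_0^\infty\frac{k^2\chi^2\,dk}{k^2+a^2}=a\,\psi'(a/2)-2-\frac2a .
\]
Partial fractions then yield the form factor in closed form:
\begin{equation}
F(z)=\frac1{4(3-z)}-\frac{\pi^2-9}{12z}+\frac{3(4-z)\,T(\sqrt{4-z})}{16z(3-z)} .
\end{equation}
The pole at $z=0$ cancels, and the first two Taylor coefficients are the values of $\alpha$ and $\beta$ in (\ref{table}).

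Now $\gamma_1=\av{(y^2-m_2)H^{-1}(y^2-m_2)}$ and $\gamma_2=\av{y^3H^{-1}y}$. Put
\[
r=\frac{k^4}{(k^2+1)(k^2+4)^2},\qquad\bar\alpha=\frac{3\pi}{16}\int_0^\infty r\chi^2dk=\alpha-\frac{\pi^2}{96}.
\]
With $\chi'^2=\frac16(\chi^2)''+\frac{\pi^2}{12}\chi^2$ and $\chi\chi''=2\chi'^2-\frac{\pi^2}4\chi^2$, the spectral sums become
\begin{align*}
\gamma_1&=\frac{3\pi}4\int_0^\infty r\chi'^2dk=\frac\pi8\int_0^\infty r''\chi^2dk+\frac{\pi^2}3\bar\alpha,\\
\gamma_2&=\frac{\pi^2(\pi^2-8)}{128}-\frac32\gamma_1+\frac{3\pi^2}4\bar\alpha+\frac{9\pi}8\int_0^\infty\frac{r\chi^2}{k^2}dk .
\end{align*}
Since $(k^2+a^2)^{-1}$ is annihilated by $\partial_k^2+a^{-1}\partial_a^2a$, we have
\[
Q(a)\equiv\pi\int_0^\infty\Big[\partial_k^2\frac1{k^2+a^2}+\frac2{a^4}\Big]\chi^2dk=\frac1a\Big(\frac{T(a)}a\Big)'' .
\]
Partial fractions give
\begin{align*}
\pi\int_0^\infty r''\chi^2dk&=\tfrac19Q(1)+\tfrac89Q(2)+\tfrac43Q'(2)=\tfrac83\zeta_4-2\zeta_5-\tfrac5{12},\\
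\pi\int_0^\infty\frac{r\chi^2}{k^2}dk&=\tfrac19[T(1)-T(2)]+\tfrac1{12}T'(2)=\tfrac7{36}\zeta_2-\tfrac16\zeta_3-\tfrac5{72},
\end{align*}
which establishes $\gamma_1$ and $\gamma_2$.

The remaining three coefficients are computed in position space, where all integrals run over the real line in $y$. Let $\ell=\ln(2\cosh y)$, $I=q^2f_1$ and $\tilde I=q^2f_2$. Then $I'=-yq^2$, $\tilde I'=-(y^2-m_2)q^2$ and
\begin{equation}
I=\tfrac23(\ell-yt)-\tfrac16q(1+2yt).
\label{I}
\end{equation}
We use repeatedly the partial integrations
\begin{equation}
2k\int tq^kg=\int q^kg',\qquad(2k+1)\int q^{k+1}g=2k\int q^kg-\int tq^kg',
\label{parts}
\end{equation}
whose boundary terms vanish in all cases below. For even $j$, the integrals $a_{kj}=\int q^ky^j$ and $n_{kj}=\int q^ky^jI$ then satisfy
\begin{align*}
(2k+1)a_{k+1,j}&=2k\,a_{kj}-\frac{j(j-1)}{2k}a_{k,j-2},\\
(2k+1)n_{k+1,j}&=2k\,n_{kj}-\frac{j(j-1)}{2k}n_{k,j-2}+\Big(\frac j{2k}+\frac{j+1}{2k+4}\Big)a_{k+2,j}.
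\end{align*}
The initial values follow from (\ref{I}) and from derivatives at $\kappa=\tau=0$ of the Beta integral $\int q\,e^{2\kappa y-2\tau\ell}=2{\rm B}(1+\tau+\kappa,1+\tau-\kappa)$. They are
\begin{gather*}
a_{10}=2,\qquad a_{12}=\zeta_2,\qquad a_{14}=\tfrac{21}4\zeta_4,\qquad n_{10}=\tfrac13,\\
n_{12}=\tfrac23\zeta_3-\tfrac{11}{18}\zeta_2+\tfrac5{18},\qquad
n_{14}=2\zeta_2\zeta_3+2\zeta_5-\tfrac{175}{24}\zeta_4+\tfrac76\zeta_2,
\end{gather*}
and the same integral gives $Z\equiv\int qy^2(\ell-yt)^2=2\zeta_4-\zeta_3-\frac12\zeta_2$.

Let $Y_k=\int ytq^{-k}I^2$. From (\ref{parts}) we get $Y_2=\frac16a_{24}-\frac13\alpha$ and $Y_1=\frac23n_{12}-\frac1{36}$, and also
\begin{equation}
\int q^{-2}g=\tfrac38\int g-\int t\big(\tfrac14q^{-2}+\tfrac38q^{-1}\big)g' .
\label{red}
\end{equation}
We take $g=y^2I^2$ and use $\int y^2I^2=\frac23n_{24}$, $\int y^3tI=\frac5{16}a_{24}-\frac14n_{14}$ and $\int y^3tqI=\frac32n_{12}-\frac12a_{34}$. This gives
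\begin{align*}
\tfrac43\gamma_4&=\tfrac14n_{24}-\tfrac12Y_2-\tfrac34Y_1+\int y^3t\big(\tfrac12+\tfrac34q\big)I\\
&=\tfrac1{24}n_{14}+\tfrac18n_{12}+\tfrac7{96}a_{24}-\tfrac5{36}a_{34}+\tfrac16\alpha+\tfrac1{48}.
\end{align*}
Next we apply (\ref{red}) to $g=8yI\tilde I-\tilde I^2$. The terms containing $\tilde I$ combine into $\int\Theta'\tilde I=\int\Theta\,(y^2-m_2)q^2$, where
\[
4\Theta=(y^2+m_2)\,yt\,(2+q)-y^2(1+3q)-m_2q .
\]
Thus
\begin{align*}
\tfrac43(8\gamma_3-\gamma_1)&=\int(y^2-m_2)\Big\{\Theta q^2+\big[\tfrac32y^2q^2+yt(2+3q)-\tfrac12(1+3q)\big]I\Big\}\\
&=\tfrac12n_{14}+\tfrac56a_{24}-\tfrac58a_{34}+\tfrac{25}{18}m_2^2 .
\end{align*}
Finally, the same reduction applied to $\int q^{-4}I^3$ gives
\[
\tfrac43\gamma_5=\tfrac38Y_2+\tfrac7{16}Y_1+\tfrac{35}{128}\bar Y,\qquad\bar Y=\int I^3+2Y_0+3Y_{-1}.
\]
With $W=\int qy^2I^2$, eqs.~(\ref{parts}) and (\ref{I}) give
\begin{gather*}
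\int I^3=2W-2Y_{-1}+2\int y^3tq^3I,\qquad Y_0=-\tfrac12W+\int y^3tq^2I,\\
Y_{-1}=\int ytq^2I-n_{32},\\
W=\tfrac49Z-\tfrac13\int q^2y^2(1+2yt)I-\tfrac1{36}\int q^3y^2(1+2yt)^2 .
\end{gather*}
Therefore
\begin{align*}
\bar Y&=\tfrac49Z+\tfrac23n_{22}+\tfrac14n_{20}-\tfrac1{12}a_{32}-\tfrac19a_{34}-\tfrac7{36}a_{42}-\tfrac{14}{27}a_{44}\\
&=-\tfrac23\zeta_4-\tfrac4{27}\zeta_3+\tfrac{20}{27}\zeta_2-\tfrac{20}{81}.
\end{align*}
Inserting the values of $a_{kj}$ and $n_{kj}$ completes the derivation of (\ref{table}).

As an application, and as an independent check, consider the Euclidean $O(D)$ bounce in the potential $\frac12(1-\phi^2)^2+6\delta(\phi-\frac13\phi^3-\frac23)$. The added term equals $-6\delta\mu\int_y^\infty w\,dy'$. Its integral over space is therefore $-6\delta\mu$ times the mean volume enclosed by the level surfaces. For a sphere of radius $\rho$, the first term $J(X)$ of ${\cal L}$ is thus replaced by
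\[
\rho^{-d}P(\rho+X)=\sum_n\tilde e_nX^n,\qquad P(\rho)=\rho^d-\frac{6\delta}D\rho^D,
\]
while the $J$ multiplying $p^2$ is unchanged. The derivation of (\ref{main}) goes through with $e_n\to\tilde e_n$ everywhere except in the expansion of $1/J$. In units of $\mu$ times the area of the unit sphere, the action is $P+A_2+A_4+A_6+\dots$, where
\begin{align*}
A_2={}&\tfrac12m_2P'',\qquad A_4=\tfrac1{24}m_4P''''-\tfrac12\alpha\rho^{-d}P''^2,\\
\rho^{-d}A_6={}&m_6\tilde e_6-\tfrac92\gamma_1\tilde e_3^2-8\gamma_2\tilde e_2\tilde e_4+6\gamma_3e_1\tilde e_2\tilde e_3\\
&-2\gamma_4(e_1^2-e_2)\tilde e_2^2+4(\beta+\gamma_5)\tilde e_2^3 .
\end{align*}
We must still extremize over $\rho$. The function $P$ is stationary at $\rho_0=d/(6\delta)$, where $P^{(n)}=-(n-1)\,d(d-1)\cdots(d-n+2)\,\rho_0^{d-n}$ for $n\geq2$. The leading shift of the radius is $\rho_1=-A_2'/P''=-(d-1)m_2/\rho_0$. The fourth and sixth order terms of the extremum are then $A_4+\frac12A_2'\rho_1$ and $A_6+A_4'\rho_1+\frac12A_2''\rho_1^2+\frac16P'''\rho_1^3$. Relative to its leading value, the bounce action is
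\begin{equation}
{\cal B}=1+D\big(b_2\rho_0^{-2}+b_4\rho_0^{-4}+b_6\rho_0^{-6}+\dots\big),
\end{equation}
with
\begin{align}
b_2={}&-\tfrac12d\,m_2,\nonumber\\
b_4={}&\tfrac12d(d-1)^2m_2^2-\tfrac18d(d-1)(d-2)m_4-\tfrac12d^2\alpha,\nonumber\\
b_6={}&d(d-1)(d-2)(d-3)\big[\tfrac16(d-1)m_2m_4-\tfrac1{144}(d-4)m_6\big]\nonumber\\
&+\tfrac1{12}d(d-1)^3(14-5d)m_2^3\nonumber\\
&+\tfrac12d^2(d-1)\big[(3d-4)m_2\alpha-(d-1)\gamma_1-(d-2)\gamma_2\big]\nonumber\\
&+d^3\big[(d-1)\gamma_3-\tfrac14(d+1)\gamma_4-\tfrac12(\beta+\gamma_5)\big].
\label{b6}
\end{align}
Matteini, Nemev\v sek, Shoji and Ubaldi [11] use the potential $\frac18(\varphi^2-1)^2+\Delta(\varphi-1)$. It is obtained from ours by $\phi=\delta+\sqrt{1+3\delta^2}\,\varphi$ and a rescaling, with $\Delta=\delta(1-\delta^2)(1+3\delta^2)^{-3/2}$. Their coefficients $s_n$ are then given by
\begin{equation}
1+s_2\Delta^2+s_4\Delta^4+s_6\Delta^6+\dots=(1-\delta^2)^d(1+3\delta^2)^{-d-3/2}\,{\cal B}.
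\end{equation}
Expanding, we recover their analytic $s_2$ and $s_4$ for every $D$. Eq.~(\ref{b6}) gives $s_6$ in closed form, with the values $-976.8$ for $D=3$ and $-265.6$ for $D=4$. The numerical values in Table~I of Ref.~11 are $-977$ and $-266$. All seven coefficients in (\ref{table}) enter this comparison.

In conclusion, the level surfaces of the field lead to an effective action which is equivalent to the field equation at every order in the thickness, and which we have given explicitly through sixth order. The Ricci term of Ref.~4 is the only correction at second order. At fourth order the response of the profile to the curvature adds the term $-\frac12\alpha R^2$ to the Galileon terms, with $\alpha>m_2^2$ for every potential. This is the first member of the infinite series (\ref{quartic}), which cannot be replaced by any finite set of curvature terms.

\newpage
\centerline{\bf References}
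\begin{enumerate}
\item T.W.B. Kibble, Phys. Reports 67 (1980) 183; A. Vilenkin, Phys. Reports 121 (1985) 263
\item D. Garfinkle and R. Gregory, Phys. Rev. D41 (1990) 1889; R. Gregory, D. Haws and D. Garfinkle, Phys. Rev. D42 (1990) 343; R. Gregory, Phys. Rev. D43 (1991) 520
\item V. Silveira and M.D. Maia, Phys. Lett. A174 (1993) 280
\item A.L. Larsen, Comment on thickness-corrections to Nambu-wall, hep-th/9306046
\item B. Carter and R. Gregory, Curvature corrections to dynamics of domain walls, hep-th/9410095
\item Y. Burnier and K. Zuleta, Effective action of a five-dimensional domain wall, arXiv:0812.2227
\item H. Arod\'z, Expansion in the width and collective dynamics of a domain wall, hep-th/9703168
\item A. M\'egevand and F.A. Membiela, Thin and thick bubble walls II and III, arXiv:2401.03102 and arXiv:2501.05612
\item M. del Pino, R. Jerrard and M. Musso, Interface dynamics in semilinear wave equations, arXiv:1808.02471
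\item J.J. Blanco-Pillado, A. Garc\'{\i}a Mart\'{\i}n-Caro, D. Jim\'enez-Aguilar and J.M. Queiruga, Effective actions for domain wall dynamics, arXiv:2411.13521
\item M. Matteini, M. Nemev\v sek, Y. Shoji and L. Ubaldi, False vacuum decay rate from thin to thick walls, arXiv:2404.17632
\item M. Nemev\v sek, N. Ple\v sec and L. Ubaldi, False vacuum decay in $D$ dimensions: higher orders in the thin wall expansion, arXiv:2612.37789
\item D. Kinderlehrer and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa 4 (1977) 373; J.R. Espinosa, JCAP 07 (2018) 036
\item M. Ledoux, I. Nourdin and G. Peccati, Geom. Funct. Anal. 25 (2015) 256
\item R.C. Reilly, J. Diff. Geom. 8 (1973) 465
\item A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, JHEP 10 (2006) 014; J. Elias Mir\'o, A.L. Guerrieri, A. Hebbar, J. Penedones and P. Vieira, Phys. Rev. Lett. 123 (2019) 221602
\item J. Evslin, The $\phi^4$ kink mass at two loops, arXiv:2104.07991
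\item M. Abramowitz and I.A. Stegun, Handbook of Mathematical Functions (Dover, New York), eq.~6.3.21
\end{enumerate}
\end{document}
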